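\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Cantor}{\{0,1\}^\omega}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\hb}{\partial_h}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A Short Proof That Hyperbolic Groups\\ Are Rational}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Belk, Bleak and Matucci that a hyperbolic group embeds into the asynchronous rational group and acts rationally on its Gromov boundary. A horofunction is encoded by its values near one path along which it decreases. A single thin triangle estimate shows that this encoding is injective and that each group element has finitely many word differences. The transducers then come from compactness.
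\end{abstract}

\tableofcontents

\section*{Introduction}

The \newword{rational group} $\R$ of Grigorchuk, Nekrashevych and Sushchanski\u\i~\cite{GNS} consists of the homeomorphisms of $\Cantor$ that can be computed by finite asynchronous transducers. The purpose of this paper is to give a simpler proof of the following result from~\cite{BBM}.

\begin{theorem}[Belk, Bleak and Matucci]\label{thm:Embedding}
If $G$ is a hyperbolic group, then $\R$ has a subgroup isomorphic to~$G$.
\end{theorem}

We also prove the two dynamical forms of the theorem given in~\cite{BBM}, which use the following notion from that paper.

\begin{definition}\label{def:RationalAction}
An action of a group $G$ on a compact metrizable space $X$ is \newword{rational} if there are a homomorphism $\varphi\colon G\to\R$ and a quotient map $q\colon\Cantor\to X$ with $q\circ\varphi(g)=g\circ q$ for every $g\in G$.
\end{definition}

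\begin{theorem}[Belk, Bleak and Matucci]\label{thm:Gromov}
An infinite hyperbolic group $G$ acts rationally on its Gromov boundary~$\partial G$.
\end{theorem}

\begin{theorem}[Belk, Bleak and Matucci]\label{thm:Horo}
If $G$ acts properly and cocompactly on an infinite, locally finite hyperbolic graph\/~$\Gamma$, then $G$ acts rationally on the horofunction boundary~$\hb\Gamma$.
\end{theorem}

In both statements the word ``infinite'' serves only to exclude an empty boundary.

The original proof has two large parts. The first develops rational homeomorphisms for self-similar trees. The second sorts horofunctions by their restrictions to larger and larger balls, which gives the \emph{tree of atoms}, and proves that this tree is self-similar and that $G$ acts rationally on its boundary. This takes an analysis of nearest, visible and proximal points, together with Cannon's theorem on cone types~\cite{Cannon}. The same route is followed in the survey~\cite{BB}, and it underlies the later work in \cite{BBMZ} and~\cite{Perego}.

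We use different addresses. Starting at the identity, we walk along a path on which the horofunction decreases, and at each step we write down its values on a ball of fixed radius. Deleting the first letter of such an address is the same as acting by a generator of~$G$. Since generators are homeomorphisms, it follows by compactness that a finite automaton recognizes the set of addresses. Moreover, multiplication by $g\in G$ can be performed letter by letter, keeping one group element as a ``carry''. All that remains for geometry is to show that addresses distinguish horofunctions and that the carries are bounded, and both facts come from Lemma~\ref{lem:FellowTravel}.

Thus we need no self-similar trees, atoms, cone types or automatic structures. We also work with the whole horofunction compactification, where the action is visibly faithful, so there is no need to replace $G$ by $G*\Z$ or to study the kernel of the boundary action. The proofs use only the definitions and basic facts recalled in Section~\ref{sec:Background}. We do not recover the results of~\cite{BBM} about the tree of atoms itself.

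Several of the ingredients are old. Using horofunctions for this problem is the idea of~\cite{BBM}. Our addresses are a simplified version of those of Coornaert and Papadopoulos~\cite{CP}, who developed a suggestion of Gromov~\cite{Gromov} and coded integral horofunctions by a subshift of finite type, using blocks along a gradient ray (see also~\cite{Bowen}). The two geometric facts in Section~\ref{subsec:Descents} have counterparts in their work. Shift maps that agree piecewise with group elements appear in work of Bowen and Series~\cite{BS}. Proposition~\ref{prop:Followers} is a form of Parry's observation that an open one-sided subshift has finite type~\cite{Parry}, the carries are the word differences of automatic group theory~\cite{Epstein}, and the conversion to binary uses prefix codes as in \cite{GNS} and~\cite{BBM}. Our contribution is to combine these into a criterion for rationality (Theorem~\ref{thm:Criterion}) that can be checked for hyperbolic groups in a few lines.

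Finally, the recent preprint~\cite{Continuous} studies rational embeddings of ``continuous automatic groups'' and extends the rational group to closed rational sets of sequences. We have seen only excerpts from it, so we cannot compare the arguments in detail. It may overlap with Section~\ref{sec:Criterion}, particularly Proposition~\ref{prop:Binary}.

\numberwithin{theorem}{section}
\section{Background}\label{sec:Background}

\subsection{The Rational Group}

For a finite alphabet $A$, we write $A^*$ for the set of finite words, $\varepsilon$ for the empty word, and $A^\omega$ for the space of infinite words with the product topology.

A \newword{transducer} from $A$ to $B$ is a finite set $Q$ of states, an initial state, and a function $Q\times A\to Q\times B^*$. It reads its input one letter at a time, and this function tells it which state to enter and which finite word to append to its output.

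\begin{definition}
Let $Y\subseteq A^\omega$. A function $f\colon Y\to B^\omega$ is \newword{rational} if some transducer produces the output $f(y)$ on each input $y\in Y$. The group $\R$ consists of the rational homeomorphisms of~$\Cantor$.
\end{definition}

Nothing is required for inputs outside~$Y$, so when describing a transducer we omit the transitions that inputs from $Y$ never use. Rational functions are continuous, since each output letter is written after finitely many input letters. A composition of rational functions is rational: use pairs of states, and feed each word written by the first transducer to the second.

\subsection{Hyperbolic Groups}

Our graphs are connected and locally finite, and are identified with their vertex sets under the path metric~$d$. We write $B(x,r)$ for the closed ball of radius $r$ about~$x$.

A graph $\Gamma$ is \newword{hyperbolic} if there is an integer $\delta\geq1$ such that, in any geodesic triangle, each vertex on one side is within $\delta$ of a vertex on one of the other two sides. A group is \newword{hyperbolic} if it has a finite generating set with hyperbolic Cayley graph. An isometric action on $\Gamma$ is \newword{proper} if vertex stabilizers are finite, and \newword{cocompact} if the number of vertex orbits is finite.

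The \newword{Gromov boundary} $\partial\Gamma$ is the set of geodesic rays, where $(x_n)$ and $(y_n)$ are identified if $d(x_n,y_n)$ is bounded. It is a compact metrizable space, and if geodesic rays from a common vertex converge pointwise to a ray, then their classes converge to the class of that ray \cite[Chapter~III.H.3]{BH}. For a Cayley graph of $G$ it is denoted~$\partial G$.

\subsection{The Horofunction Compactification}

Consider the $1$-Lipschitz functions $h\colon\Gamma\to\Z$, taken up to additive constants. Normalized to vanish at a base vertex, they form a closed subset of a countable product of finite sets, and hence a compact metrizable space. Isometries of $\Gamma$ act on this space by the homeomorphisms $(gh)(x)=h(g^{-1}x)$.

\begin{definition}
For $z\in\Gamma$, let $d_z(x)=d(x,z)$. The \newword{horofunction compactification} $\oG$ is the closure of $\{d_z\mid z\in\Gamma\}$. The limit points of this set are the \newword{horofunctions}, and they form the \newword{horofunction boundary}~$\hb\Gamma$.
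\end{definition}

Thus $h\in\oG$ exactly when, on each finite set, $h$ agrees up to a constant with some~$d_z$. The set $\hb\Gamma$ is closed and invariant under isometries, and it is nonempty if $\Gamma$ is infinite.

Call $y$ a \newword{lower neighbor} of $x$ for $h$ if $y$ is adjacent to $x$ and $h(y)=h(x)-1$. For~$d_z$, the only vertex without a lower neighbor is~$z$. Conversely, suppose $x$ has no lower neighbor for some $h\in\oG$. Any $d_z$ that agrees with $h$ up to a constant on a finite set containing $B(x,1)$ must have $z=x$, so $h=d_x$. It follows that the $d_z$ are distinct isolated points of~$\oG$, and that for a horofunction every vertex has a lower neighbor.

\section{Rational Actions from Address Systems}\label{sec:Criterion}

In this section $G$ is any group acting by homeomorphisms on a nonempty compact metrizable space~$X$.

\subsection{Address Systems}

Suppose we are given a finite alphabet~$A$, a continuous function $\lambda\colon X\to A$, and a function $s\colon A\to G$. Define a continuous map $T\colon X\to X$ by
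\[
Tx=s(\lambda(x))^{-1}x.
\]
The \newword{address} of $x$ is the word $a_0a_1a_2\cdots$ with $a_n=\lambda(T^nx)$. We put
\[
p_n(x)=s(a_0)s(a_1)\cdots s(a_{n-1}),
\qquad\text{so that}\qquad
T^nx=p_n(x)^{-1}x.
\]

\begin{definition}
The triple $(A,\lambda,s)$ is an \newword{address system} if
\begin{enumerate}
\item[(A1)] distinct points of $X$ have distinct addresses, and
\item[(A2)] for each $g\in G$, the following set of \newword{carries} is finite:
\[
K_g=\bigl\{p_n(gx)^{-1}\,g\,p_n(x)\;\big|\; x\in X,\ n\geq0\bigr\}.
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:Criterion}
An action that has an address system is rational.
\end{theorem}

The rest of this section proves the theorem. By (A1) and compactness, the address map is a homeomorphism onto a closed subset of~$A^\omega$, and we identify $X$ with this subset. Then $\lambda$ reads the first letter and $T$ deletes it. Uniform continuity gives the following fact, which we will use twice.
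\begin{itemize}
\item[$(*)$] A continuous function from $X$ to a finite set depends only on the first $m$ letters, for some $m\geq1$.
\end{itemize}

Since $X$ may have isolated points, we will work with $X\times\Cantor$, regarded as a set of words over the alphabet $A\times\{0,1\}$.

\begin{proposition}\label{prop:Carry}
For each $g\in G$, the homeomorphism $g\times\id$ of $X\times\Cantor$ is rational.
\end{proposition}
\begin{proof}
For $x\in X$, write $x=a_0a_1\cdots$ and $gx=b_0b_1\cdots$, and let $k_n=p_n(gx)^{-1}g\,p_n(x)$. Then $T^n(gx)=k_nT^nx$, so
\[
k_0=g,\qquad b_n=\lambda(k_nT^nx),\qquad k_{n+1}=s(b_n)^{-1}k_n\,s(a_n).
\]
By (A2) and $(*)$, there is one $m$ such that each of the functions $y\mapsto\lambda(ky)$ with $k\in K_g$ depends only on the first $m$ letters of~$y$. Hence $k_n$ and $a_n\cdots a_{n+m-1}$ determine $b_n$ and~$k_{n+1}$, by a rule independent of $x$ and~$n$.

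The transducer stores an element of~$K_g$, initially~$g$, and a queue of at most $m$ symbols, initially empty. It appends each input symbol $(a_i,e_i)$ to the queue. Whenever the queue reaches length~$m$, the transducer holds $k_n$ and $(a_n,e_n)\cdots(a_{n+m-1},e_{n+m-1})$ for some~$n$. It then outputs $(b_n,e_n)$, replaces $k_n$ by~$k_{n+1}$, and removes the first symbol from the queue.
\end{proof}

\subsection{Binary Addresses}

The \newword{follower set} of a word $w\in A^*$ is
\[
F(w)=\{y\in A^\omega\mid wy\in X\}.
\]
It is a subset of~$X$, since $TX\subseteq X$.

\begin{proposition}\label{prop:Followers}
There are only finitely many follower sets.
\end{proposition}
\begin{proof}
For a letter~$a$, the set $F(a)$ is the image of the clopen set $\lambda^{-1}(a)$ under the homeomorphism~$s(a)^{-1}$, so it is clopen in~$X$. By $(*)$, there is an $m$ such that the first $m$ letters of a point of $X$ determine which of the sets $F(a)$ contain it.

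We claim that the first $m$ letters determine membership in every $F(w)$, which leaves only finitely many possibilities for this set. The claim holds for $F(\varepsilon)=X$. Assume it for~$F(w)$, let $y\in F(wa)$, and let $y'\in X$ have the same first $m$ letters as~$y$. Since $y\in F(a)$, we have $y'\in F(a)$, that is, $ay'\in X$. This point has the same first $m$ letters as $ay\in F(w)$. Therefore $ay'\in F(w)$, that is, $y'\in F(wa)$.
\end{proof}

\begin{proposition}\label{prop:Binary}
There is a bijection $c\colon X\times\Cantor\to\Cantor$ such that $c$ and $c^{-1}$ are both rational.
\end{proposition}
\begin{proof}
Form a finite directed graph whose nodes are the nonempty follower sets. If $F=F(w)$ is a node and $a\in A$, then $\{y\mid ay\in F\}$ is the follower set $F(wa)$. Whenever it is nonempty, draw two edges to it from~$F$, labeled $(a,0)$ and~$(a,1)$. The finite paths from the node $X=F(\varepsilon)$ spell exactly the prefixes of words in $X\times\Cantor$, each once. Since $X$ is closed, the infinite paths from this node correspond bijectively to the points of $X\times\Cantor$.

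Each node has some number $r\geq2$ of outgoing edges. Assign to them the $r$ codewords
\[
0,\quad 10,\quad\ldots,\quad 1^{r-2}0,\quad 1^{r-1},
\]
and let $c$ concatenate the codewords along a path. The codewords at a node are nonempty, and every infinite binary word begins with exactly one of them, so $c$ is a bijection. A transducer for $c$ remembers the current node. A transducer for $c^{-1}$ remembers the current node and the part of a codeword read so far, and outputs the label of an edge when its codeword is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Criterion}]
By Propositions \ref{prop:Carry} and~\ref{prop:Binary}, the formula
\[
\varphi(g)=c\circ(g\times\id)\circ c^{-1}
\]
defines a homomorphism $G\to\R$. Let $q$ be the homeomorphism $c^{-1}$ followed by the projection to~$X$. Then $q$ is a quotient map and $q\circ\varphi(g)=g\circ q$.
\end{proof}

\section{Address Systems for Hyperbolic Groups}

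Throughout this section $\Gamma$ is a hyperbolic graph with constant $\delta\geq1$.

\subsection{Descents}\label{subsec:Descents}

\begin{definition}
A \newword{descent} for $h\in\oG$ is a sequence of vertices $x_0,x_1,\ldots$ in which $x_{n+1}$ is a lower neighbor of $x_n$ if there is one, and $x_{n+1}=x_n$ otherwise.
\end{definition}

A descent for $d_z$ follows a geodesic to $z$ and then stays there. A descent for a horofunction never stops, and is a geodesic ray because horofunctions are $1$-Lipschitz. In both cases
\begin{equation}\label{eq:Descent}
h(x_n)=\max\bigl(h(x_0)-n,\ \inf h\bigr),
\qquad
d(x_m,x_n)=|h(x_m)-h(x_n)|.
\end{equation}

\begin{lemma}\label{lem:FellowTravel}
Let $(x_n)$ and $(y_n)$ be descents for the same $h\in\oG$, and let $D=d(x_0,y_0)$.
\begin{enumerate}
\item If $n>D+\delta$, then $d(x_n,y_m)\leq\delta$ for some~$m$.
\item For every $n$ we have $d(x_n,y_n)\leq3D+2\delta$.
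\end{enumerate}
\end{lemma}
\begin{proof}
For (1), suppose first that $h=d_z$. The descents trace two sides of a geodesic triangle with corners $x_0$, $y_0$ and~$z$. If $x_n=z$, then it lies on both descents. Otherwise $d(x_0,x_n)=n>D+\delta$, so $x_n$ is not within $\delta$ of the side $[x_0,y_0]$. It is therefore within $\delta$ of the side $[y_0,z]$.

If $h$ is a horofunction, let $N=n+D+\delta$, and choose $d_z$ agreeing with $h$ up to a constant on the paths $x_0,\ldots,x_N$ and $y_0,\ldots,y_N$. These paths extend to descents for~$d_z$, so $x_n$ is within $\delta$ of a vertex $v$ on the second extension. As $d(y_0,v)\leq D+n+\delta=N$, the vertex $v$ is one of $y_0,\ldots,y_N$.

For (2), if $n\leq D+\delta$ then $d(x_n,y_n)\leq D+2n\leq3D+2\delta$. Otherwise take $m$ as in~(1). By \eqref{eq:Descent} we have $|h(x_n)-h(y_n)|\leq|h(x_0)-h(y_0)|\leq D$, and so
\[
d(y_m,y_n)=|h(y_m)-h(y_n)|\leq|h(y_m)-h(x_n)|+D\leq\delta+D.
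\]
Hence $d(x_n,y_n)\leq D+2\delta$.
\end{proof}

\begin{corollary}\label{cor:Determined}
Suppose that $h,h'\in\oG$ have a common descent~$(y_n)$, and that $h-h'$ is constant on each ball $B(y_n,\delta)$. Then $h=h'$ in~$\oG$.
\end{corollary}
\begin{proof}
Consecutive balls overlap, so after adding a constant we may assume that $h=h'$ on all of them. Let $x\in\Gamma$. By Lemma~\ref{lem:FellowTravel}(1), a descent for $h$ from $x$ reaches a vertex $v$ in one of the balls. Then
\[
h'(x)\leq h'(v)+d(x,v)=h(v)+d(x,v)=h(x).
\]
Exchanging $h$ and $h'$ gives the opposite inequality.
\end{proof}

\subsection{Proof of Rationality}\label{subsec:Cayley}

Now let $\Gamma$ be the Cayley graph of a hyperbolic group $G$ with respect to a finite symmetric generating set~$S$, with $G$ acting on the left. Let $X$ be a nonempty, closed, $G$-invariant subset of~$\oG$.

For $h\in X$, let $\lambda(h)$ be the restriction of $h-h(1)$ to $B(1,\delta)$. This is a continuous function from $X$ onto a finite set~$A$. For each $a\in A$, choose a generator $s(a)\in S$ at which $a$ takes the value~$-1$, and put $s(a)=1$ if there is none.

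\begin{proposition}\label{prop:System}
The triple $(A,\lambda,s)$ is an address system. Consequently $G$ acts rationally on~$X$.
\end{proposition}
\begin{proof}
Write $p_n=p_n(h)$. Since $T^nh=p_n^{-1}h$, the letter $a_n$ in the address of $h$ is the function
\[
x\mapsto h(p_nx)-h(p_n)\qquad\bigl(x\in B(1,\delta)\bigr).
\]
As $p_{n+1}=p_ns(a_n)$, the sequence $(p_n)$ is a descent for $h$ starting at~$1$. The address determines this descent, and it determines $h$ up to a constant on each ball $B(p_n,\delta)$. Thus (A1) follows from Corollary~\ref{cor:Determined}.

The sequences $p_n(gh)$ and $g\,p_n(h)$ are both descents for~$gh$, starting at $1$ and $g$ respectively. By Lemma~\ref{lem:FellowTravel}(2), every element of $K_g$ has word length at most $3\,d(1,g)+2\delta$. This proves~(A2), and Theorem~\ref{thm:Criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Embedding}]
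Take $X=\oG$, and let $\varphi$ and $q$ be as in Definition~\ref{def:RationalAction}. Since $q$ is onto, any $g$ in the kernel of $\varphi$ acts trivially on~$\oG$. Then $d_g=gd_1=d_1$, so $g=1$.
\end{proof}

For Theorem~\ref{thm:Gromov} we use the standard map from horofunctions to the Gromov boundary \cite{CP,WW}, whose properties are now easy to check.

\begin{proof}[Proof of Theorem~\ref{thm:Gromov}]
Take $X=\hb\Gamma$. By Lemma~\ref{lem:FellowTravel}(2), all descents for a horofunction $h$ represent the same point $\pi(h)\in\partial G$, and it follows that $\pi$ is $G$-equivariant. It is continuous because each vertex of the ray $(p_n(h))$ is a locally constant function of~$h$. If $(z_n)$ is any geodesic ray, a subsequence of $(d_{z_n})$ converges to a horofunction $h$, and $h(z_n)=h(z_0)-n$ for all~$n$. Thus $(z_n)$ is a descent for~$h$, which shows that $\pi$ is onto.

Being a continuous surjection of compact Hausdorff spaces, $\pi$ is a quotient map. So if $\varphi$ and $q$ show that the action on $\hb\Gamma$ is rational, then $\varphi$ and $\pi\circ q$ do the same for~$\partial G$.
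\end{proof}

\subsection{Other Graphs}

Proposition~\ref{prop:System} contains Theorem~\ref{thm:Horo} for Cayley graphs. For a general graph, the address must also record which orbit of vertices the descent is visiting.

\begin{proof}[Proof of Theorem~\ref{thm:Horo}]
Choose representatives $v_i$ for the vertex orbits, indexed by a finite cyclic group~$I$. Let $G\times I$ act coordinatewise on $X=\hb\Gamma\times I$. Let the letter $\lambda(h,i)$ consist of $i$ and the restriction of $h-h(v_i)$ to $B(v_i,\delta)$. For each such letter~$a$, choose a neighbor of $v_i$ at which the recorded value is~$-1$, write it as $tv_j$ with $t\in G$, and put $s(a)=(t,i-j)$. Then $T(h,i)=(t^{-1}h,j)$.

It follows that $T^n(h,i)=(g_n^{-1}h,i_n)$ for some $i_n\in I$, where $g_n$ is the first coordinate of $p_n(h,i)$, and that $x_n=g_nv_{i_n}$ is a descent for $h$ from~$v_i$. The address determines~$i$, this descent, and $h$ up to a constant on each $B(x_n,\delta)$. So Corollary~\ref{cor:Determined} gives~(A1).

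For (A2), fix $(g,\ell)\in G\times I$ and let $D=\max_{i,j}d(gv_i,v_j)$. Let $g_n'$, $i_n'$ and $x_n'$ be the corresponding data for the point $(gh,\ell+i)$. The first coordinate of the $n$th carry is $k=(g_n')^{-1}g\,g_n$. Since $(gx_n)$ and $(x_n')$ are descents for~$gh$, Lemma~\ref{lem:FellowTravel}(2) gives
\[
d\bigl(kv_{i_n},v_{i_n'}\bigr)=d(gx_n,x_n')\leq3D+2\delta.
\]
Balls and vertex stabilizers are finite, as is~$I$, so there are finitely many carries.

By Theorem~\ref{thm:Criterion}, the action of $G\times I$ on $X$ is rational. It remains to restrict $\varphi$ to $G$ and to compose $q$ with the projection $X\to\hb\Gamma$.
\end{proof}

\section{An Example}

Let $G$ be free of rank two, let $S$ consist of two free generators and their inverses, and take $\delta=1$ and $X=\hb\Gamma$. A horofunction vanishing at $1$ has value $-1$ at one element of $S$ and value $1$ at the other three, so we may identify $A$ with~$S$. The addresses are the infinite reduced words. There are five nonempty follower sets, namely $X$ and, for each $a\in S$, the set of addresses that do not begin with~$a^{-1}$.

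Let $g\in S$, and let $h$ have address $a_0a_1\cdots$.
\begin{itemize}
\item If $a_0\neq g^{-1}$, then $gh$ has address $ga_0a_1\cdots$, and $k_n=a_{n-1}$ for $n\geq1$.
\item If $a_0=g^{-1}$, then $gh$ has address $a_1a_2\cdots$, and $k_n=a_n^{-1}$ for $n\geq0$.
\end{itemize}
Hence $K_g\subseteq S$, and we can take $m=2$ in Proposition~\ref{prop:Carry}. The output letter $b_n$ is $a_{n+1}$ when $k_n=a_n^{-1}$, and is $k_n$ otherwise.

In this example the path $(p_n(h))$ alone determines~$h$. That fails already for the ladder, the standard Cayley graph of $\Z\times(\Z/2\Z)$. Writing its vertices as $(n,e)$ with $e\in\{0,1\}$, the horofunctions $-n+e$ and $-n-e$ share the descent $(0,0),(1,0),(2,0),\ldots$. This is why the letters of an address record the values of $h$ on a ball, and not only the direction of the next step.

\end{document}
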